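\documentclass[final,1p,times]{elsarticle}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\biboptions{square,comma,numbers}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\Sf}{\mathbb S}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{frontmatter}

\title{A short proof of uniqueness in inverse acoustic scattering with a Lipschitz interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the uniqueness theorems of Mantile, Posilicano and Sini for inverse acoustic scattering in $\RE^3$ and for Schr\"odinger operators with a $\delta$-type potential on a Lipschitz surface $\Gamma$. The strength may be any real multiplier from $H^s(\Gamma)$ to $H^{-s}(\Gamma)$, $0<s<1/2$, and the exterior of $\Gamma$ need not be connected. The main estimate is a Schur test for an explicit kernel.
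\end{abstract}

\begin{keyword}
Inverse scattering \sep Surface potentials \sep Complex geometrical optics
\MSC[2020] 35R30\sep 81U40\sep 35J10
\end{keyword}

\end{frontmatter}

\section{Introduction.}

Our purpose is to give a simple proof of a theorem of Mantile, Posilicano and Sini \cite[Theorem 7.4]{MPS}: far-field data at two frequencies determine the density $\varrho$ and the sound speed $v$ in
$$
\partial_t^2u=v^2\varrho\,\nabla\!\cdot\!\left(\varrho^{-1}\nabla u\right),
$$
even when the normal derivative of $\varrho$ has an unbounded jump across the boundary $\Gamma$ of a bounded Lipschitz open set $\Omega\subset\RE^3$. Both coefficients are equal to $1$ near infinity.

The scheme of the proof is the classical one. If $e^{-i\omega t}u(x)$ is a solution, then $\psi=\varphi u$, with $\varphi=\varrho^{-1/2}$, satisfies
\begin{equation}\label{schr}
(-\Delta+q-k^2)\psi=0
\end{equation}
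for $k=\omega$ and $q=\Delta\varphi/\varphi+\omega^2(1-v^{-2})$. When two potentials have the same far-field pattern, their difference annihilates products of solutions. Testing with complex geometrical optics (CGO) solutions then shows that its Fourier transform vanishes. For regular potentials this argument is due to Sylvester and Uhlmann, Novikov and Ramm \cite{SU,Nov,Ramm}. In the present setting $q=V+\alpha\delta_\Gamma$, where $V\in L^2$ and $\alpha$ is only a Sobolev multiplier on $\Gamma$, and the difficulty is to construct the CGO solutions.

Most of the tools for such singular potentials come from Calder\'on's problem. Brown \cite{Brown} treated $\Delta\varphi/\varphi$ as a distribution. Haberman and Tataru \cite{HT} introduced spaces weighted by the symbol of the conjugated Laplacian, together with an average over the complex frequency. Haberman \cite{Hab} reached $W^{1,3}$ conductivities in $\RE^3$ by means of Fourier restriction estimates, bilinear estimates and an average over all rotations. The proof in \cite{MPS} quotes this last work for the CGO estimates. For the direct problem it develops self-adjoint extensions and a limiting absorption principle, and it also quotes a unique continuation theorem for unbounded potentials.

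Among later works, the closest is that of Caro and Garc\'{\i}a \cite{CG}. They treat point-source scattering in $\RE^d$, $d\ge3$, for $V\in L^{d/2}$ and bounded $\alpha$, building on \cite{HT,Hab}. Bombach \cite{Bom} recovers Kato class functions in $\RE^3$ from boundary data, using the bound $C/|x|$ for Faddeev's Green function that follows from work of Shen \cite{Shen}. Our use of a Kato-type norm is close to his, but his theorem does not include surface terms. Form boundedness was proposed as a hypothesis for CGO constructions in the preprint \cite{inf}, whose results we do not use. Finally, Chen, Jiang, Liu and Tao \cite{CJLT1,CJLT2} reach much rougher conductivities through a longer argument with partial inverses and averaged trace norms.

We keep the spaces of \cite{HT} and observe that in dimension three their weight can be inverted explicitly. For a unit vector $\nu$ and $\tau>0$,
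$$
\frac1{\big|\,|\xi|^2-\tau^2+2i\tau\,\nu\cdot\xi\,\big|}
\quad\text{is the mean of}\quad\frac1{|\xi-\eta|^2}\quad\text{over the circle }\ \eta\perp\nu,\ |\eta|=\tau .
$$
We do not know of an earlier use of this elementary formula for this purpose. It shows that the relevant kernel is the Newtonian kernel times a Bessel function. The Bessel factor decays away from a line, and little of a Lipschitz surface can lie near a line. A Schur test therefore makes $q$ a small perturbation for \emph{every} direction $\nu$ and \emph{every} large $\tau$ (Theorem \ref{key}).

This one estimate gives the CGO solutions. It also excludes compactly supported solutions, which settles both the direct problem and the final recovery of $\varrho$. Thus no restriction theorem, limiting absorption principle or unique continuation theorem for singular potentials is needed. We take for granted only the Sobolev embedding and trace theorems, Green's formula, the Fredholm alternative, the decay of the Bessel function $J_0$, and the textbook facts on the free Helmholtz equation recalled in Section 5.

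Section 2 describes the potentials and Section 3 reduces the acoustic equation to \eqref{schr}. The main estimate is proved in Section 4, and far-field patterns are studied in Section 5. Theorems \ref{uniq} and \ref{main}, in the last two sections, are Theorems 6.2 and 7.4 of \cite{MPS} without the hypothesis that $\RE^3\backslash\overline\Omega$ is connected.

\section{Schr\"odinger operators with surface multipliers.}

All pairings $\langle\cdot,\cdot\rangle$ are bilinear, the Fourier transform is unitary, and function spaces are over $\RE^3$ unless another set is indicated. We write
$$
e_\eta(x):=e^{i\eta\cdot x},\qquad \|f\|_{\dot H^{-1}}^2:=\int|\xi|^{-2}|\hat f(\xi)|^2\,d\xi .
$$

Let $\Gamma$ be the boundary of a bounded Lipschitz open set and let $0<s<1/2$. Put
$$
\sigma:=s+\tfrac12<1 .
$$
The trace $\gamma_0:H^\sigma\to H^s(\Gamma)$ is bounded and onto (see \cite[Chapter 3]{McL}). A distribution $\alpha\in H^{-s}(\Gamma)$ belongs to $M(H^s(\Gamma),H^{-s}(\Gamma))$ if
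$$
|\langle\alpha,fg\rangle|\le C\|f\|_{H^s(\Gamma)}\|g\|_{H^s(\Gamma)}
$$
for all Lipschitz functions $f,g$ on $\Gamma$. By the Sobolev embedding, every $\alpha\in L^p(\Gamma)$ with $p>2$ has this property for $s$ close to $1/2$. The distribution $\alpha\delta_\Gamma$ is defined by $\langle\alpha\delta_\Gamma,F\rangle:=\langle\alpha,\gamma_0F\rangle$. Traces of test functions are dense in $H^s(\Gamma)$, so $\alpha\delta_\Gamma$ determines $\alpha$ and has the same support.

We call $q$ \emph{admissible} if, for some such $\Gamma$ and $s$,
$$
q=V+\alpha\delta_\Gamma,\qquad V\in L^2_{comp},\quad \alpha\in M(H^s(\Gamma),H^{-s}(\Gamma)),\quad V\text{ and }\alpha\text{ real}.
$$

\begin{lemma}\label{form}
Let $q$ be admissible. Then $\langle qu,w\rangle=\langle q,uw\rangle$ extends from smooth functions to a continuous symmetric form on $H^1_{loc}$, and
\begin{equation}\label{mult}
\|qw\|_{\dot H^{-1}}\le C\|w\|_{H^\sigma},\qquad \|qu\|_{H^{-\sigma}}\le C\|\nabla u\|_{L^2},\qquad u,w\in H^1 .
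\end{equation}
If $B$ is an open ball containing $\supp q$, multiplication by $q$ is compact from $H^1(B)$ to $H^{-1}$.
\end{lemma}

\begin{proof}
Let $u,w$ be test functions and let $\chi$ be a cutoff equal to $1$ near $\Gamma$. By H\"older's inequality and the trace and Sobolev theorems,
$$
|\langle q,uw\rangle|\le\|V\|_{L^2}\|u\|_{L^6}\|w\|_{L^3}+C\|\chi u\|_{H^1}\|w\|_{H^\sigma}\le C\|\nabla u\|_{L^2}\|w\|_{H^\sigma}.
$$
The extension and \eqref{mult} follow by density, duality and the compactness of $\supp q$. The last assertion follows from the first bound in \eqref{mult}, since a cutoff supported in $B$ maps $H^1(B)$ compactly into $H^\sigma$.
\end{proof}

In particular $q\in H^{-1}_{comp}$. A \emph{solution} of \eqref{schr} will always mean a distributional solution on $\RE^3$ that belongs to $H^1_{loc}$.

We need one geometric fact. Let $\Gamma_\delta$ be the closed $\delta$-neighborhood of $\Gamma$. Since $\Gamma$ lies in finitely many Lipschitz graphs, Fubini's theorem gives
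\begin{equation}\label{vol}
|\Gamma_\delta\cap B_r(x)|\le C\delta r^2,\qquad x\in\RE^3,\quad \delta,r>0 .
\end{equation}

\section{From the acoustic equation to the Schr\"odinger equation.}

Let $\varrho,v\ge0$ be equal to $1$ outside some ball. The hypotheses of \cite{MPS} are that, for some bounded Lipschitz open set $\Omega$ with boundary $\Gamma$ and some $s\in(0,1/2)$,
\begin{gather}
\varrho,\ \varrho^{-1},\ v^{-1}\in L^\infty,\qquad \nabla\varrho\in L^2,\label{A1}\\
\nabla\varrho\in L^4(\RE^3\backslash\Gamma),\qquad D:=\Delta\big(\varrho|_{\RE^3\backslash\Gamma}\big)\in L^2(\RE^3\backslash\Gamma),\label{A2}\\
[\partial_n\varrho]/\gamma_0\varrho\in M(H^s(\Gamma),H^{-s}(\Gamma)).\label{A3}
\end{gather}
Here $[\partial_n\varrho]\in H^{-1/2}(\Gamma)$ is the exterior minus the interior normal derivative. It is characterized by Green's formula (see \cite[Chapter 4]{McL}),
\begin{equation}\label{green}
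-\int\nabla\varrho\cdot\nabla F\,dx=\int DF\,dx+\langle[\partial_n\varrho],\gamma_0F\rangle,\qquad F\in H^1_{comp},
\end{equation}
and the quotient in \eqref{A3} sends $\gamma_0F$ to $\langle[\partial_n\varrho],\gamma_0(F/\varrho)\rangle$ for smooth $F$. The acoustic equation at frequency $\omega$ is
\begin{equation}\label{ac}
\nabla\!\cdot\!(\varrho^{-1}\nabla u)+\omega^2\varrho^{-1}v^{-2}u=0,\qquad u\in H^1_{loc}.
\end{equation}
Put $\varphi:=\varrho^{-1/2}$. As in \cite{Brown}, we define $q_\varrho=\Delta\varphi/\varphi$ weakly, by
$$
\langle q_\varrho,F\rangle:=-\int\nabla\varphi\cdot\nabla(F/\varphi)\,dx .
$$

\begin{lemma}\label{liou}
Assume \eqref{A1}--\eqref{A3} and let $\omega\ge0$. Then $q:=q_\varrho+\omega^2(1-v^{-2})$ is admissible, and $u$ solves \eqref{ac} if and only if $\psi=\varphi u$ solves \eqref{schr} with $k=\omega$.
\end{lemma}

\begin{proof}
The chain rule gives $-\nabla\varphi\cdot\nabla(F/\varphi)=\frac12\nabla\varrho\cdot\nabla(F/\varrho)+\frac34\varrho^{-2}|\nabla\varrho|^2F$. Hence, by \eqref{green},
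$$
q_\varrho=\frac{3|\nabla\varrho|^2}{4\varrho^2}-\frac D{2\varrho}-\frac{[\partial_n\varrho]}{2\gamma_0\varrho}\,\delta_\Gamma ,
$$
and $q$ is admissible. The functions $\varphi^{\pm1}$ are bounded and have gradients in $L^4$, so multiplication by $\varphi$ is a bijection of $H^1_{loc}$ and of $H^1_{comp}$. Expanding the gradients, we find
$$
\int\varphi^2\,\nabla\frac\psi\varphi\cdot\nabla\frac w\varphi\,dx=\int\nabla\psi\cdot\nabla w\,dx+\langle q_\varrho\psi,w\rangle ,
$$
first for test functions and then, by density, for $\psi\in H^1_{loc}$ and $w\in H^1_{comp}$. Subtract $\omega^2\int v^{-2}\psi w\,dx$ from both sides. The left side becomes the weak form of \eqref{ac} tested on $w/\varphi$, and the right side becomes that of \eqref{schr} tested on $w$.
\end{proof}

\section{The conjugated operator.}

Let $\nu\in\Sf^2$ and $\tau\ge2$. In this section the constants $C$ are independent of both. We denote by $x'$ the projection of $x$ onto $\nu^\perp$, and set
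$$
S:=\{\eta\in\nu^\perp:|\eta|=\tau\},\qquad \lambda(\xi):=\big|\,|\xi|^2-\tau^2+2i\tau\,\nu\cdot\xi\,\big| .
$$
The circle $S$ carries the uniform probability measure $d\eta$.

\begin{lemma}
For $\xi\notin S$,
\begin{equation}\label{circle}
\frac1{\lambda(\xi)}=\int_S\frac{d\eta}{|\xi-\eta|^2}\,.
\end{equation}
\end{lemma}

\begin{proof}
In a suitable angular coordinate on $S$ we have $|\xi-\eta|^2=a-b\cos\theta$, where $a=|\xi|^2+\tau^2$ and $b=2\tau|\xi'|$. The mean of $(a-b\cos\theta)^{-1}$ is $(a^2-b^2)^{-1/2}$, and $a^2-b^2=(|\xi|^2-\tau^2)^2+4\tau^2(\nu\cdot\xi)^2$.
\end{proof}

Following \cite{HT}, let $X$ and $X'$ be the inverse Fourier images of $L^2(\lambda\,d\xi)$ and $L^2(\lambda^{-1}d\xi)$, with the norms
$$
\|u\|_X^2:=\int\lambda\,|\hat u|^2\,d\xi,\qquad \|f\|_{X'}^2:=\int\lambda^{-1}|\hat f|^2\,d\xi .
$$
These spaces are dual to each other. Their norms are unchanged by translations, by complex conjugation and by replacing $\nu$ with $-\nu$. Schwartz functions are dense in $X$, and $H^1\subset X$ because $\lambda\le|\xi|^2+\tau^2$.

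Write $u=u^\flat+u^\sharp$, where $u^\flat$ keeps the frequencies $|\xi|\le2\tau$ and $u^\sharp$ the others. By \eqref{circle}, $1/\lambda$ is locally integrable. So for $u\in X$ the Fourier transform of $u^\flat$ is integrable, and $u^\flat$ is smooth. Also $u^\sharp\in H^1$, since $\lambda\ge\frac34|\xi|^2$ for $|\xi|\ge2\tau$. Hence $X\subset H^1_{loc}$ continuously, and $H^{-1}_{comp}\subset X'$.

Formula \eqref{circle} says that
\begin{equation}\label{mean}
\|f\|_{X'}^2=\int_S\|e_{-\eta}f\|_{\dot H^{-1}}^2\,d\eta .
\end{equation}
The Fourier multiplier $|\xi|^{-2}$ has the kernel $1/(4\pi|x|)$, and $\int_Se_\eta(x)\,d\eta=J_0(\tau|x'|)$. For $f\in L^{3/2}_{comp}$ it follows that
\begin{equation}\label{kernel}
\|f\|_{X'}^2=\iint K(x-y)\,\overline{f(x)}f(y)\,dx\,dy,\qquad K(x):=\frac{J_0(\tau|x'|)}{4\pi|x|}\,.
\end{equation}
The classical bound $|J_0(r)|\le C(1+r)^{-1/2}$ gives
\begin{equation}\label{decay}
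|K(x)|^2\le\frac C{|x|^2(1+\tau|x'|)}\,.
\end{equation}
The next lemma is Schur's test for this kernel.

\begin{lemma}\label{schur}
For $W\in L^2_{comp}$ put $N(W):=\sup_{x\in\supp W}\int|K(x-y)||W(y)|\,dy$. Then
$$
\int|Wuw|\,dx\le N(W)\,\|u\|_X\|w\|_X,\qquad u,w\in X .
$$
\end{lemma}

\begin{proof}
Since $u\in L^6_{loc}$, the integral $I:=\int|W||u|^2dx$ is finite and $f:=|W|u$ belongs to $L^{3/2}_{comp}$. Using $2|u(x)u(y)|\le|u(x)|^2+|u(y)|^2$ in \eqref{kernel}, we get $\|f\|_{X'}^2\le N(W)I$. Thus $I=\langle f,\bar u\rangle\le(N(W)I)^{1/2}\|u\|_X$, that is, $I\le N(W)\|u\|_X^2$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

A multiplier need not be a measure, so we apply the test to a mollification at the scale $1/\tau$. Fix an even, nonnegative $\phi\in C^\infty_{comp}(B_{1/4}(0))$ of integral one, and set $\phi_\tau(x):=\tau^3\phi(\tau x)$.

\begin{lemma}\label{surface}
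If $\mu=\alpha\delta_\Gamma$ is admissible, then $N(\mu*\phi_\tau)\le C\tau^{\sigma-1}(\log\tau)^{3/2}$.
\end{lemma}

\begin{proof}
Put $\delta:=1/\tau$ and $W:=\mu*\phi_\tau$, so that $\supp W\subset\Gamma_\delta$. Fix $x\in\Gamma_\delta$. We cover $\Gamma_\delta$ by the ball $A_\delta:=B_\delta(x)$ and the shells $A_r:=B_r(x)\backslash B_{r/2}(x)$, where $r=2\delta,4\delta,\dots$ and $r\le C$. There are $O(\log\tau)$ such sets. By the Cauchy--Schwarz inequality it suffices to prove, for each of them,
\begin{equation}\label{two}
\|W\|_{L^2(A_r)}\le C\tau^\sigma r^{1/2},\qquad
\|K(x-\cdot)\|_{L^2(A_r\cap\Gamma_\delta)}\le C\tau^{-1}r^{-1/2}(\log\tau)^{1/2}.
\end{equation}

For the first bound, rescale a fixed cutoff to obtain $\chi$ with $\chi=1$ on $B_{2r}(x)$ and $\|\nabla\chi\|_{L^2}=Cr^{1/2}$. On $B_r(x)$ we have $W=(\chi\mu)*\phi_\tau$. Convolution with $\phi_\tau$ maps $H^{-\sigma}$ to $L^2$ with norm at most $C\tau^\sigma$, and $\|\chi\mu\|_{H^{-\sigma}}\le Cr^{1/2}$ by \eqref{mult}.

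For $r=\delta$, the second bound follows from $|K(y)|\le C/|y|$. For the shells, let $\delta\le\ell\le r$. The tube $\{y\in B_r(x):|x'-y'|\le\ell\}$ is covered by $Cr/\ell$ balls of radius $\ell$. By \eqref{vol}, it meets $\Gamma_\delta$ in a set of volume at most $C\delta\ell r$. Summing over $\ell=\delta,2\delta,4\delta,\dots,r$, we get
$$
\int_{B_r(x)\cap\Gamma_\delta}\frac{dy}{1+\tau|x'-y'|}\le C\sum_\ell\frac{\delta\ell r}{\tau\ell}\le C\tau^{-2}r\log\tau .
$$
Since $|x-y|\ge r/2$ on $A_r$, the second bound in \eqref{two} now follows from \eqref{decay}.
\end{proof}

\begin{theorem}\label{key}
Let $q$ be admissible. There is a function $\varepsilon(\tau)$, independent of $\nu$ and tending to $0$ as $\tau\to\infty$, such that
$$
|\langle qu,w\rangle|\le\varepsilon(\tau)\,\|u\|_X\|w\|_X,\qquad u,w\in X .
$$
\end{theorem}

\begin{proof}
Write $q=V+\mu$ with $\mu=\alpha\delta_\Gamma$. By density we may take $u,w$ in the Schwartz class.

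If $d$ is the diameter of $\supp V$, then $N(V)\le\|V\|_{L^2}\|K\|_{L^2(B_d(0))}$. The last norm does not depend on $\nu$, and it tends to $0$ by \eqref{decay} and dominated convergence. So Lemma \ref{schur} takes care of $V$. For $\mu$ we split
$$
uw=uw^\sharp+u^\sharp w^\flat+u^\flat w^\flat .
$$

For $|\xi|\ge2\tau$ and $\eta\in S$ we have $(1+|\xi-\eta|^2)^\sigma\le C|\xi|^{2\sigma}\le C\tau^{2\sigma-2}\lambda(\xi)$. Hence, by \eqref{mean} and \eqref{mult},
$$
\|\mu w^\sharp\|_{X'}\le C\sup_{\eta\in S}\|e_{-\eta}w^\sharp\|_{H^\sigma}\le C\tau^{\sigma-1}\|w\|_X .
$$
The same holds for $u^\sharp$. So the first two products contribute at most $C\tau^{\sigma-1}\|u\|_X\|w\|_X$.

The product $F:=u^\flat w^\flat$ has frequencies in $|\xi|\le4\tau$. By the choice of $\phi$, we have $\hat\phi(\xi)>0$ for $|\xi|\le4$. Hence there is a fixed Schwartz function $\beta$ with $(2\pi)^3\hat\phi\hat\beta=1$ on that ball. With $\beta_\tau(x):=\tau^3\beta(\tau x)$ we get $F=\phi_\tau*\beta_\tau*F$, and therefore
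$$
\langle\mu,F\rangle=\int\beta_\tau(y)\int(\mu*\phi_\tau)(x)\,u^\flat(x-y)\,w^\flat(x-y)\,dx\,dy .
$$
By Lemma \ref{schur} and translation invariance, $|\langle\mu,F\rangle|\le\|\beta\|_{L^1}N(\mu*\phi_\tau)\|u\|_X\|w\|_X$. Since $\sigma<1$, Lemma \ref{surface} completes the proof.
\end{proof}

\begin{corollary}\label{cgo}
Let $q$ be admissible and $k\ge0$.

\noindent{\rm(i)} The only compactly supported solution of \eqref{schr} is $\psi=0$.

\noindent{\rm(ii)} For all large $\tau$, all $\nu\in\Sf^2$ and all $\eta\in S$, equation \eqref{schr} has a solution
$$
\psi=e^{t\nu\cdot x}(e_\eta+w),\qquad t:=\sqrt{\tau^2-k^2},\qquad \|w\|_X\le4\,\|qe_\eta\|_{X'} .
$$
\end{corollary}

\begin{proof}
The operator $P:=e^{-t\nu\cdot x}(-\Delta-k^2)e^{t\nu\cdot x}$ has the symbol $|\xi|^2-\tau^2-2it\,\nu\cdot\xi$. For $\tau\ge2k$ its modulus lies between $\lambda/2$ and $\lambda$, so $P:X\to X'$ is invertible and $\|P^{-1}\|\le2$. If also $\varepsilon(\tau)\le1/4$, a Neumann series shows that $P+q:X\to X'$ has an inverse of norm at most $4$.

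In (i), the function $e^{-t\nu\cdot x}\psi\in H^1\subset X$ lies in the kernel of $P+q$, so it vanishes. In (ii), note that $Pe_\eta=0$ and take $w:=-(P+q)^{-1}(qe_\eta)$.
\end{proof}

\section{Outgoing solutions and far-field patterns.}

Fix $k>0$. A \emph{free wave} is a solution of $(\Delta+k^2)h=0$ on $\RE^3$, with no restriction on its growth. The \emph{plane waves} are the functions $e_{k\theta}$, $\theta\in\Sf^2$. A solution $u$ of the Helmholtz equation near infinity is \emph{outgoing} if $|x|(\hat x\cdot\nabla-ik)u\to0$ as $|x|\to\infty$, uniformly in $\hat x:=x/|x|$.

Let $G$ be convolution with $e^{ik|x|}/(4\pi|x|)$. We use the following standard facts (see \cite[Chapter 2]{CK} and \cite[Chapters 6, 7 and 9]{McL}). The map $G:H^{-1}_{comp}\to H^1_{loc}$ is continuous, $Gg$ is the only outgoing solution of $(-\Delta-k^2)u=g$, and
$$
Gg(x)=\frac{e^{ik|x|}}{4\pi|x|}\,\langle g,e_{-k\hat x}\rangle+O(|x|^{-2}).
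$$
If the leading term vanishes identically, then $Gg$ vanishes outside a ball (Rellich's lemma). In that case $\langle g,h\rangle=\langle Gg,(-\Delta-k^2)h\rangle=0$ for every free wave $h$. Thus, for $g\in H^{-1}_{comp}$,
\begin{equation}\label{rellich}
g\text{ annihilates all plane waves}\ \Longrightarrow\
\begin{cases}Gg\text{ has compact support},\\ g\text{ annihilates all free waves}.\end{cases}
\end{equation}
The kernel of $G$ is even, and its imaginary part is $\frac k{16\pi^2}\int_{\Sf^2}e_{k\theta}\,d\theta$. Hence, for test functions and then by density on $H^{-1}_{comp}$,
\begin{equation}\label{sym}
\langle f,Gg\rangle=\langle g,Gf\rangle,\qquad
\operatorname{Im}\langle\bar g,Gg\rangle=\frac k{16\pi^2}\int_{\Sf^2}|\langle g,e_{k\theta}\rangle|^2\,d\theta .
\end{equation}
With Corollary \ref{cgo}(i) in hand, the usual arguments for bounded potentials (compare \cite{CK,Ste}) apply to admissible ones.

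\begin{lemma}\label{direct}
Let $q$ be admissible. For each free wave $h$ there is exactly one solution $\psi^h$ of \eqref{schr} such that $\psi^h-h$ is outgoing, and it satisfies
\begin{equation}\label{LS}
\psi^h=h-Gq\psi^h .
\end{equation}
Every solution of \eqref{schr} is of the form $\psi^h$.
\end{lemma}

\begin{proof}
The two conditions on $\psi^h$ are together equivalent to \eqref{LS}. It suffices to solve \eqref{LS} in $H^1(B)$ for a ball $B\supset\supp q$, since its right side then extends the solution to $\RE^3$. By Lemma \ref{form}, $Gq$ is compact on $H^1(B)$. By the Fredholm alternative we need only show that $\psi=-Gq\psi$ forces $\psi=0$.

With $g:=q\psi$, the number $\langle\bar g,Gg\rangle=-\langle q\bar\psi,\psi\rangle$ is real. By \eqref{sym} and \eqref{rellich}, $\psi=-Gg$ has compact support. So $\psi=0$ by Corollary \ref{cgo}(i).

Finally, if $\psi$ is any solution, then $h:=\psi+Gq\psi$ is a free wave and $\psi=\psi^h$.
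\end{proof}

The \emph{far-field pattern} $\psi_q^\infty$ is defined by taking $h=e_{k\theta}$:
\begin{equation}\label{far}
\psi^h(x)=e^{ik\theta\cdot x}+\frac{e^{ik|x|}}{|x|}\,\psi^\infty_q(k,\theta,\hat x)+O(|x|^{-2}),\qquad
\psi^\infty_q(k,\theta,\hat x)=-\frac1{4\pi}\langle q\psi^h,e_{-k\hat x}\rangle .
\end{equation}

\begin{remark}
The outgoing eigenfunctions of \cite{MPS} are $H^1_{loc}$ solutions of \eqref{schr} with outgoing scattered part, so they coincide with the $\psi^h$. The scattering amplitude used there is therefore $(2\pi)^{3/2}\psi^\infty_q$.
\end{remark}

\begin{lemma}\label{orth}
Let $q_1,q_2$ be admissible and $\psi^\infty_{q_1}(k,\cdot,\cdot)=\psi^\infty_{q_2}(k,\cdot,\cdot)$. If $\psi_j$ solves \eqref{schr} with $q=q_j$, $j=1,2$, then $\langle(q_1-q_2)\psi_1,\psi_2\rangle=0$.
\end{lemma}

\begin{proof}
Let $f,h$ be free waves. By \eqref{LS} and the symmetry of $G$,
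$$
\langle(q_1-q_2)\psi_1^f,\psi_2^h\rangle
=\langle q_1\psi_1^f,h-Gq_2\psi_2^h\rangle-\langle q_2\psi_2^h,f-Gq_1\psi_1^f\rangle
=\langle q_1\psi_1^f,h\rangle-\langle q_2\psi_2^h,f\rangle .
$$
Applied to two equal potentials, this gives $\langle q_j\psi_j^f,h\rangle=\langle q_j\psi_j^h,f\rangle$. Therefore, with $g_f:=q_1\psi_1^f-q_2\psi_2^f$,
$$
\langle(q_1-q_2)\psi_1^f,\psi_2^h\rangle=\langle g_f,h\rangle=\langle g_h,f\rangle .
$$
By \eqref{far} this vanishes when $f$ and $h$ are plane waves. By \eqref{rellich} applied to $g_f$, it vanishes when $f$ is a plane wave and $h$ is arbitrary. By \eqref{rellich} applied to $g_h$, it vanishes for all $f$ and $h$. By Lemma \ref{direct}, this covers every pair of solutions.
\end{proof}

\section{Uniqueness for the potential.}

It remains to make the remainders in Corollary \ref{cgo}(ii) small, which we do by the averaging argument of \cite{HT}. Fix $\xi_0\in\RE^3\backslash\{0\}$ and identify the plane $\xi_0^\perp$ isometrically with $\CO$. For large $z$ in this plane, let $\nu$ be the unit vector of the plane represented by $iz/|z|$, and set
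$$
\eta_\pm:=-\tfrac12\xi_0\pm z,\qquad \tau:=\big(|z|^2+\tfrac14|\xi_0|^2\big)^{1/2}.
$$
Then $\eta_\pm\in S$ and $\eta_++\eta_-=-\xi_0$. The spaces $X$ and $X'$ now depend on $z$.

\begin{lemma}\label{average}
If $q\in H^{-1}_{comp}$, the mean of $\|qe_{\eta_\pm}\|_{X'}^2$ over the annulus $T<|z|<2T$ tends to $0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
For $\xi\in\RE^3$ put $a:=|\xi|^2-\xi_0\cdot\xi$, and let $b\in\CO$ be the projection of $\xi$ onto $\xi_0^\perp$. Since $\tau\ge|z|$,
$$
\lambda(\xi+\eta_\pm)=|a\pm2z\cdot\xi+2i\tau\,\nu\cdot\xi|\ge|a\pm2\bar zb| .
$$
The mean of $|a\pm2\bar zb|^{-1}$ over the annulus is at most $C/(|a|+T|b|)$. Indeed, if $|a|\ge8T|b|$, then $|a\pm2\bar zb|\ge|a|/2$. Otherwise we use that the mean of $|z-z_0|^{-1}$ is at most $C/T$ for every $z_0\in\CO$. So the mean in the statement is at most
$$
C\int\frac{|\hat q(\xi)|^2}{|a|+T|b|}\,d\xi .
$$
This integral is finite for $T=1$: on bounded sets $\hat q$ is bounded and $1/|b|$ is integrable, while $|a|\ge|\xi|^2/2$ for large $\xi$. It tends to $0$ by dominated convergence.
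\end{proof}

\begin{theorem}\label{uniq}
For $j=1,2$, let $\Gamma_j$ be the boundary of a bounded Lipschitz open set, and let $V_j\in L^2_{comp}$ and $\alpha_j\in M(H^s(\Gamma_j),H^{-s}(\Gamma_j))$ be real, with $0<s<1/2$. Put $q_j:=V_j+\alpha_j\delta_{\Gamma_j}$. Then, for any fixed $k>0$,
$$
\psi^\infty_{q_1}(k,\cdot,\cdot)=\psi^\infty_{q_2}(k,\cdot,\cdot)\quad\Longrightarrow\quad
V_1=V_2,\quad\supp\alpha_1=\supp\alpha_2,\quad\alpha_1=\alpha_2 .
$$
When the surfaces differ, the last equality means $\alpha_1\delta_{\Gamma_1}=\alpha_2\delta_{\Gamma_2}$.
\end{theorem}

\begin{proof}
For all large $z$, Corollary \ref{cgo}(ii), applied with $\nu$ and with $-\nu$, gives solutions
$$
\psi_1=e^{t\nu\cdot x}(e_{\eta_+}+w_1),\qquad\psi_2=e^{-t\nu\cdot x}(e_{\eta_-}+w_2)
$$
for $q_1$ and $q_2$ respectively. They satisfy $\|w_j\|_X\le4E(z)^{1/2}$, where
$$
E(z):=\sum_{j=1,2}\big(\|q_je_{\eta_+}\|_{X'}^2+\|q_je_{\eta_-}\|_{X'}^2\big).
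$$
Put $q:=q_1-q_2$ and apply Lemma \ref{orth}. The real exponentials cancel, which leaves
$$
-(2\pi)^{3/2}\hat q(\xi_0)=\langle qe_{\eta_+},w_2\rangle+\langle qe_{\eta_-},w_1\rangle+\langle qw_1,w_2\rangle .
$$
We bound the first two terms by duality, and the third by Theorem \ref{key} for $q_1$ and $q_2$. This gives $|\hat q(\xi_0)|\le CE(z)$ for all large $z$, so $\hat q(\xi_0)=0$ by Lemma \ref{average}. Since $\xi_0\ne0$ is arbitrary and $\hat q$ is continuous, $q_1=q_2$.

The $L^2$ function $V_1-V_2$ is thus supported in the null set $\Gamma_1\cup\Gamma_2$, so it vanishes. Hence $\alpha_1\delta_{\Gamma_1}=\alpha_2\delta_{\Gamma_2}$, and the supports agree.
\end{proof}

\begin{remark}
The appeal to \cite{Hab} in \cite{MPS} requires $q\in W^{-1,3}$. This holds for strengths in $L^p(\Gamma)$, $p>2$, and for the potentials of Lemma \ref{liou}. For a general multiplier, however, it does not follow from the inclusion $H^{-1}_{comp}\subset W^{-1,3/2}$ invoked there. The proof above does not use it.
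\end{remark}

\section{Uniqueness for the density and the sound speed.}

Let $(\varrho,v)$ be as in Section 3 and let $\omega>0$. By Lemmas \ref{liou} and \ref{direct}, for each $\theta\in\Sf^2$ equation \eqref{ac} has exactly one solution $u$ such that $u-e_{\omega\theta}$ is outgoing. Since $\varphi=1$ near infinity, its far-field pattern is
\begin{equation}\label{acfar}
u^\infty_{\varrho,v}(\omega,\cdot,\cdot)=\psi^\infty_q(\omega,\cdot,\cdot),\qquad q=q_\varrho+\omega^2(1-v^{-2}).
\end{equation}

\begin{theorem}\label{main}
For $j=1,2$, let $\varrho_j,v_j\ge0$ be equal to $1$ outside some ball and satisfy \eqref{A1}--\eqref{A3} with respect to a bounded Lipschitz open set $\Omega_j$. Let $\omega\ne\tilde\omega$ be positive frequencies. If
$$
u^\infty_{\varrho_1,v_1}(\omega,\cdot,\cdot)=u^\infty_{\varrho_2,v_2}(\omega,\cdot,\cdot)\quad\text{and}\quad
u^\infty_{\varrho_1,v_1}(\tilde\omega,\cdot,\cdot)=u^\infty_{\varrho_2,v_2}(\tilde\omega,\cdot,\cdot),
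$$
then $\varrho_1=\varrho_2$ and $v_1=v_2$.
\end{theorem}

\begin{proof}
By \eqref{acfar} and Theorem \ref{uniq},
$$
q_{\varrho_1}-q_{\varrho_2}=\omega^2(v_1^{-2}-v_2^{-2})=\tilde\omega^2(v_1^{-2}-v_2^{-2}).
$$
Hence $v_1=v_2$ and $q_{\varrho_1}=q_{\varrho_2}=:q$. Lemma \ref{liou}, applied at frequency zero to $u=1$, shows that both functions $\varphi_j=\varrho_j^{-1/2}$ solve $(-\Delta+q)\varphi_j=0$. Their difference has compact support, so it vanishes by Corollary \ref{cgo}(i).
\end{proof}

\end{document}
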